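# The Hilbert function of a generic odd form in the exterior algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lundqvist and Nicklasson gave a lexicographic lower bound for the Hilbert function of the exterior algebra on $n$ generators modulo a form of odd degree $d$. They asked whether generic forms attain it. For every fixed odd $d$, we prove that it is attained exactly in all but $o(n)$ degrees, and up to an exponentially small relative error in every degree. For cubic forms only $O(\sqrt n)$ degrees are left out. We also prove equality in all degrees when $d\ge\binom{n-d+1}{2}$.

## 1. Introduction

Let $E=\bigoplus_pE_p$ be the exterior algebra over $\mathbb C$ on $x_1,\dots,x_n$. Let $f\in E_d$ be generic, with $d\ge3$ odd. Put $\operatorname{HF}(i)=\dim(E/(f))_i$. Since $f^2=0$, multiplication by $f$ is a differential. Its cohomology has dimensions
$$h_p=\dim\big(\operatorname{Ann}(f)/(f)\big)_p .$$
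Define
$$b_i=\begin{cases}\sum_{j\ge0}(-1)^j\binom n{i-jd}& \text{if } i\le\frac{n+d}2,\\[2pt] \sum_{j\ge1}(-1)^{j+1}\binom n{i+jd}& \text{if } i>\frac{n+d}2.\end{cases}$$
Put $a_i=b_i+1$ if $i=\frac{n+d}2$ and both $\frac{n-d}2$ and $b_{(n-d)/2}$ are odd integers. Otherwise put $a_i=b_i$.

### Previous results

Moreno-Socías and Snellman [MS] settled the case of even degree and made conjectures for odd degree. Lundqvist and Nicklasson [LN, Cor. 3.2] proved that $(\operatorname{HF}(i))_i\ge(a_i)_i$ lexicographically. They proved equality for $n-d\le3$ and, by computer, for finitely many further pairs $(n,d)$. They showed that equality fails for $(9,3)$ and asked whether it holds in all other cases [LN, Question 6.1]. For $d=3$ this would imply [MS, Conj. 6.2].

Apart from the single degree $i=\frac{n+d}2$, their question asks whether $h_p=0$ for $|p-n/2|>d/2$. In physics, multiplication by $f$ is the supercharge of the $\mathcal N=2$ SYK model [FGMS], and this vanishing is called *R-charge concentration* [CCSY]. It is supported by computation and by physical arguments; see [CV, §2.2] for a recent account. For general $d$, the only linear vanishing range I know of is the elementary one, $p<\lfloor n/d\rfloor$, given by a sum of disjoint monomials. The cohomology of a special cubic form, the Cartan form of a simple Lie algebra, was computed by Hivert [Hi], and again for $\mathfrak{gl}_k$ by Chen [Ch].

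### New results

**Theorem 1.** *Fix an odd $d\ge3$. There is a nonnegative function $w(n)=o(n)$ such that*
$$h_p=0\qquad\text{whenever } |p-n/2|>w(n).$$
*Consequently:*

*(a) $\operatorname{HF}(i)=a_i$ whenever $|i-\frac{n+d}2|>w(n)$.*

*(b) There is $\theta=\theta(d)<1$ such that $|\operatorname{HF}(i)-a_i|\le\theta^na_i$ for all large $n$ and all $i$.*

*For $d=3$ one can take $w(n)=\sqrt n$, and $|\operatorname{HF}(i)-b_i|\le3^{n/2}(4/3)^{\sqrt n}$ for all $i$.*

By semicontinuity, in the degrees covered by (a) the number $a_i$ is a sharp *coefficientwise* lower bound for all forms of degree $d$ (compare [LN, Question 6.5]).

**Theorem 2.** *If $d$ is odd and $d\ge\binom{n-d+1}2$, then $\operatorname{HF}(i)=a_i$ for all $i$.*

So for each fixed value of $n-d$, Question 6.1 of [LN] has a positive answer for all large $n$.

We do not settle that question in full. For $d\ge5$, our proof gives no explicit rate for $w(n)/n\to0$.

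### Method

The cubic case of Theorem 1 is a short deduction from Hivert's theorem. The main work is the case $d\ge5$. We choose $f$ at random and show that cohomology in degree $\rho n$ produces a solution of a nonlinear moment problem. We then show that this problem forces $\rho=\frac12$.

The moment equations are a form of the zero-temperature Schwinger–Dyson equations obtained by physical arguments in [FGMS]. We derive them by the cavity method of spin glass theory, which removes one variable at a time. For rigorous work on the ordinary SYK model see [GPSZ], which also uses a cavity method, and [He, BKM]. We use no results from these papers.

## 2. Reductions, and the cubic case

Let $r_p$ be the rank of $f:E_p\to E_{p+d}$. By [LN, Prop. 2.2] we have $r_p=r_{n-d-p}$, so $h_p=h_{n-p}$. Since $\operatorname{HF}(i)=\binom ni-r_{i-d}=r_i+h_i$, we get
$$\operatorname{HF}(i)+\operatorname{HF}(i+d)=\tbinom n{i+d}+h_i .$$
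Iterating downwards or upwards gives
$$\operatorname{HF}(i)-b_i=\begin{cases}\sum_{j\ge1}(-1)^{j-1}h_{i-jd}& \text{if } i\le\frac{n+d}2,\\[2pt] \sum_{j\ge0}(-1)^jh_{i+jd}& \text{if } i>\frac{n+d}2.\end{cases}\tag{1}$$
Hence the vanishing statement of Theorem 1 implies (a).

The generic $h_p$ is at most its value for any particular form. For a sum of forms in disjoint sets of variables, the cohomology is the tensor product of the cohomologies. A sum of $\lfloor n/d\rfloor$ disjoint monomials therefore gives
$$\textstyle\sum_ph_p\le2^d(2^d-2)^{n/d}.$$
The terms of the alternating sum $b_i$ are nonincreasing in absolute value. So if $|i-\frac{n+d}2|\le w(n)$, there is $j\le n/2$ with $j=n/2-o(n)$ and
$$b_i\ge\tbinom nj-\tbinom n{j-d}\ge\tfrac1{n+1}\tbinom nj=2^{n-o(n)}.$$
Together with (1) and (a), this proves (b).

**Proof of Theorem 1 for $d=3$.** Hivert [Hi] proved the following. Let $\mathfrak g$ be a simple Lie algebra with $N$ positive roots and rank $r$. The cohomology of multiplication by the Cartan 3-form on $\bigwedge\mathfrak g$ is the $V_{2\rho}$-isotypic component, whose Poincaré polynomial is $(3t)^N(1+t)^r$. For $\mathfrak{gl}_k=\mathfrak{sl}_k\oplus\mathbb C$ this gives $(3t)^{(k^2-k)/2}(1+t)^k$; see also [Ch, (2.20)].

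By Lagrange's theorem, write $n=k_1^2+\dots+k_4^2$. Then $r=\sum k_j\le2\sqrt n$. The sum of the four Cartan forms has cohomology $(3t)^{(n-r)/2}(1+t)^r$. This is supported in $|p-n/2|\le\sqrt n$ and has total dimension at most $3^{n/2}(4/3)^{\sqrt n}$. Now apply (1). ∎

From now on put $q=d-1$. In commuting indeterminates $u_k,v_k$ $(k\ge0)$, set
$$U_k=\sum_{k_1+\dots+k_q=k}\frac{k!}{k_1!\cdots k_q!}\,u_{k_1}\cdots u_{k_q},$$
and define $V_k$ in the same way from the $v_k$. Put
$$K_k=U_k-(-1)^kV_k,\qquad M_0=1,\qquad M_{m+1}=\sum_{k=0}^mK_kM_{m-k}.$$
A *solution* is a pair of positive measures $\nu_+,\nu_-$ on $[0,\infty)$ whose moments $u_k=\int\lambda^kd\nu_+$ and $v_k=\int\lambda^kd\nu_-$ are finite and satisfy
$$v_m+(-1)^mu_m=M_m\qquad(m\ge0).\tag{2}$$

**Proposition A.** *Let $\varepsilon>0$. Suppose that for infinitely many $n$ there is $p\le(\frac12-\varepsilon)n$ with $h_p>0$. Then there is a solution with $v_0\le\frac12-\varepsilon$.*

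**Proposition B.** *If $d\ge5$, every solution has $\nu_+=\nu_-$. In particular $v_0=\frac12$.*

Since $h_p=h_{n-p}$, these two propositions prove Theorem 1 for $d\ge5$. Sections 3 and 4 prove Proposition A. Section 5 proves Proposition B.

## 3. Operator estimates

We work along the sequence of pairs $(n,p)$ in Proposition A.

### 3.1. The random form

Make the monomials of $E$ orthonormal, and identify elements of $E$ with the operators of left multiplication. Brackets denote supercommutators, so $[x_i,x_j^*]$ is $1$ if $i=j$ and $0$ otherwise.

Let $g_I$, for $I\subset\{1,\dots,n\}$ with $|I|=d$, be independent standard complex Gaussians. Put
$$D=\tbinom{n-1}q,\qquad Q=D^{-1/2}\sum_Ig_Ix_I,\qquad H=QQ^*+Q^*Q .$$
Let $P$ be the orthogonal projection onto $E_p\cap\ker H$. By Hodge theory it almost surely has rank $h_p$.

Give $\operatorname{End}(E)$-valued random variables the inner product $\mathbb E\operatorname{tr}(X^*Y)$. Set
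$$\Omega=P/\sqrt{h_p},\qquad\varphi(X)=\langle\Omega,X\Omega\rangle .$$
We use the superderivations
$$\delta=[Q,\cdot],\qquad\bar\delta=[Q^*,\cdot],\qquad\mathcal L=[H,\cdot]=\delta\bar\delta+\bar\delta\delta .$$
Here $\mathcal L$ commutes with $\delta$ and $\bar\delta$. Since $Q\Omega=Q^*\Omega=0$,
$$(\delta X)\Omega=QX\Omega,\qquad(\bar\delta X)\Omega=Q^*X\Omega,\qquad\varphi\circ\delta=\varphi\circ\bar\delta=0.\tag{3}$$

### 3.2. A norm that controls $\varphi$

On $L^2(g)$, the operators $\alpha_I=\partial/\partial g_I$ and $\beta_I=\partial/\partial\bar g_I$ are independent bosonic annihilation operators. We have $g_I=\alpha_I^*+\beta_I$ and $\bar g_I=\alpha_I+\beta_I^*$. Put
$$N_i=\sum_{I\ni i}(\alpha_I^*\alpha_I+\beta_I^*\beta_I).$$
Let $\mathcal F_L\subset L^2(g)\otimes E$ be the joint spectral subspace on which all $N_i\le L$.

An *operator* will mean an $\operatorname{End}(E)$-valued polynomial in $g,\bar g$, depending on $n$, whose degree is bounded independently of $n$. Let $\|X\|_L$ be the norm of its restriction to $\mathcal F_L$. Write $X\prec n^{-c}$ if there is a constant $C$ with
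$$\|X\|_L\le CL^Cn^{-c}\qquad\text{for all }L\ge1\text{ and all }n.$$
For indexed families, constants are uniform in the indices.

Call $X$ *tame* if $X\prec1$. Write $X\approx Y$ if $X-Y\prec n^{-c}$ for some $c>0$. An operator of degree $k$ maps $\mathcal F_L$ into $\mathcal F_{L+k}$. Hence the tame operators form a $*$-algebra, and the operators $\approx0$ form a $*$-ideal in it.

**Lemma 3.** *If $X\prec n^{-c}$, then $\|X\Omega\|\le n^{-c+o(1)}$.*

*Proof.* The group $U(n)$ acts on $E$ and on the coefficients $g$, and it preserves the Gaussian measure. So it acts unitarily on $L^2(g)\otimes E$. Let $Y\ge0$ be the Haar average of the conjugates of $X^*X$. Since $P$ is equivariant, $\varphi(X^*X)=\varphi(Y)$.

Let $k\ge1$ bound the degree of $X$. Let $\Pi$ project onto the $E$-valued polynomials of degree at most $2kn$. Computing the trace on the $2^n$ monomials, viewed as constant functions, gives
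$$\varphi(Y)\le\mathbb E\|Y(g)\|\le(\mathbb E\operatorname{tr}Y^n)^{1/n}\le2\|\Pi Y\Pi\|.\tag{4}$$

Let $\psi$ be a unit vector in the range of $\Pi$. We claim that for every $m$,
$$\int_{U(n)}\langle\gamma\psi,N_i^m\gamma\psi\rangle\,d\gamma\le C_m,\tag{5}$$
with $C_m$ independent of $n$. It suffices to treat the $\alpha$-part and the $\beta$-part of $N_i$ separately. The space of $s\le2kn$ particles of one kind embeds equivariantly in $(\mathbb C^n)^{\otimes sd}$ or its dual. There the relevant part of $N_i$ is $\sum_{l=1}^{sd}\pi_l$, where $\pi_l$ projects the $l$-th factor onto the $i$-th coordinate line. The Haar average of a product of $j$ distinct $\pi_l$ is a symmetrizing projection divided by $\binom{n+j-1}j$. So the averaged $j$-th factorial moment is at most $(sd)^jj!/n^j\le(2kd)^jj!$. This proves (5).

Split $\gamma\psi\in\mathcal F_{2kn}$ into its component in $\mathcal F_L$ and the remainder. By (5) and Markov's inequality,
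$$\langle\psi,Y\psi\rangle=\int\|X\gamma\psi\|^2d\gamma\le2\|X\|_L^2+2\|X\|_{2kn}^2\,nC_mL^{-m}.$$
Take $L=n^\eta$ with $\eta>0$ arbitrarily small, then take $m$ large, and apply (4). ∎

### 3.3. Local operators

Fix an index $i$, and let $J$ range over the $D$ subsets of size $q$ not containing $i$. Define $g_{iJ}=\pm g_{J\cup\{i\}}$ by $g_{iJ}x_ix_J=g_{J\cup\{i\}}x_{J\cup\{i\}}$, and define $\alpha_{iJ},\beta_{iJ}$ with the same signs.

An operator *avoids $i$* if it can be written without $x_i$, $x_i^*$ and the variables $g_I,\bar g_I$ with $I\ni i$. Let $X^{(i)}$ be the result of setting those variables to zero in $X$. For operators $F_J$ avoiding $i$, put
$$\Phi_i(F)=D^{-1/2}\sum_Jg_{iJ}F_J .$$
With $\omega_i=\Phi_i((x_J)_J)$ we have
$$Q=Q^{(i)}+x_i\omega_i.\tag{6}$$

Suppose that $\psi$ and the vectors $\xi_J$ lie in the spectral subspace $N_i\le L$. Then
$$\sum_J\|\alpha_{iJ}\psi\|^2\le L\|\psi\|^2,\qquad\Big\|\sum_J\alpha_{iJ}^*\xi_J\Big\|^2\le(L+1)\sum_J\|\xi_J\|^2 .$$
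The second inequality follows from the first by duality, and both also hold for $\beta$.

Operators avoiding $i$ commute with $\alpha_{iJ}$, $\beta_{iJ}$ and their adjoints. So we may place annihilators to their right and creators to their left, and then apply Cauchy–Schwarz. For $F_J$ and $Z_{JJ'}$ avoiding $i$, this gives
$$\|\Phi_i(F)\|_L^2\le CL\,D^{-1}\sum_J\|F_J\|_L^2,\tag{7}$$
$$\Big\|D^{-1}\sum_{J,J'}\gamma_{JJ'}Z_{JJ'}\Big\|_L^2\le CL^2D^{-2}\sum_{J,J'}\|Z_{JJ'}\|_L^2.\tag{8}$$
In (8), $\gamma_{JJ'}$ stands for either of the normally ordered products $g_{iJ}g_{iJ'}$ and $\bar g_{iJ}g_{iJ'}-1_{J=J'}$.

We now define operators *local at $i$*, recursively and for all $i$ at once. Those of level $0$ are $1,x_i,x_i^*$. Those of level at most $r+1$ are obtained in one of two ways:

- from operators local at $i$ of level at most $r$, by taking a product, an adjoint, a sum of two of equal parity, or a multiple by a scalar of modulus at most $1$;
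- as $\Phi_i(F)$, where the $F_J=\prod_{j\in J}X_{J,j}$ all have the same parity, and each $X_{J,j}$ avoids $i$ and is local at $j$ of level at most $r$.

Levels are always bounded independently of $n$.

**Lemma 4.** *Let $X$ be local at $i$, and let $Y$ be local at $j\ne i$.*

*(a) $X$ is tame.*

*(b) $X^{(j)}$ is local at $i$ and avoids $j$, and $X-X^{(j)}\prec n^{-1/2}$.*

*(c) $[X,Y]\prec n^{-1/2}$.*

*(d) $\delta X$ and $\bar\delta X$ are local at $i$.*

*Proof.* We prove the statements in turn, each by induction on the level of $X$. Sums, products and adjoints are immediate, so consider $X=\Phi_i(F)$. Note that a fraction $q/(n-1)$ of the sets $J$ contain $j$.

(a) This follows from (7).

(b) We have $X^{(j)}=\Phi_i(F')$, where $F'_J=0$ if $j\in J$ and $F'_J=F_J^{(j)}$ otherwise. By induction, $F_J-F'_J\prec n^{-1/2}$ when $j\notin J$. The remaining differences are tame. Apply (7).

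(c) By (b) we may replace $Y$ by $Y^{(i)}$. This also settles level $0$. Now $[X,Y]=\Phi_i(([F_J,Y])_J)$, and by induction $[F_J,Y]\prec n^{-1/2}$ when $j\notin J$. Apply (7).

(d) Use (6). The operator $[x_i\omega_i,X]$ is local at $i$, which also settles level $0$. Next, $[Q^{(i)},X]=\Phi_i(([Q^{(i)},F_J])_J)$. For $l\in J$, the operator $[Q^{(i)},X_{J,l}]=(\delta X_{J,l})^{(i)}$ is local at $l$ and avoids $i$, by induction and (b). Now apply the Leibniz rule. The proof for $\bar\delta$ is the same. ∎

Suppose each $F_J$ is a bounded sum of products as in the definition above. By (c), both $[x_J,F_{J'}]$ and $[x_J^*,F_{J'}]$ are $\prec n^{-1/2}$ when $J\cap J'=\emptyset$. Only a fraction $O(1/n)$ of the pairs $J,J'$ intersect. So (8) gives
$$[\omega_i,\Phi_i(F)]\approx0,\qquad[\omega_i^*,\Phi_i(F)]\approx D^{-1}\sum_J[x_J^*,F_J].\tag{9}$$

## 4. Proof of Proposition A

### 4.1. Averages

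An *average* is an operator $\frac1n\sum_iX_i$, where $X_i$ is local at $i$ and all the $X_i$ have the same parity. Let $\mathfrak A$ be the algebra generated by local operators and averages. Let $\mathfrak Z$ be the unital subalgebra generated by even averages. By Lemma 4, $\mathfrak A$ consists of tame operators and is stable under $\delta$ and $\bar\delta$.

By Lemma 4(c), $[y,X]\approx0$ for every average $y$ and every $X\in\mathfrak A$. If $y$ is odd, this gives $y^*y+yy^*\approx0$, so $y\approx0$. Since $\delta$ and $\bar\delta$ take even averages to odd averages,
$$yX\approx Xy,\qquad\delta(yX)\approx y\,\delta X,\qquad\bar\delta(yX)\approx y\,\bar\delta X\qquad(y\in\mathfrak Z,\ X\in\mathfrak A).\tag{10}$$

The derivations need not preserve $\approx$, so we introduce a weaker relation on $\mathfrak A$. Write $X\sim0$ if $\|X\Omega\|+\|X^*\Omega\|=O(n^{-c})$ for some $c>0$.

**Lemma 5.** *Let $X,Y\in\mathfrak A$ and $y\in\mathfrak Z$.*

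*(a) If $X\approx0$, then $X\sim0$. If $X\sim0$, then $\varphi(XY)\to0$ and $\varphi(YX)\to0$.*

*(b) If $X\sim0$ or $y\sim0$, then $yX\sim0$.*

*(c) If $X\sim0$, then $\delta X\sim0$ and $\bar\delta X\sim0$.*

*(d) $\mathcal L(yX)\sim y\,\mathcal LX$, and in particular $\mathcal Ly\sim0$. Moreover $\varphi(y\,\delta X)$, $\varphi(y\,\bar\delta X)$ and $\varphi(y\,\mathcal LX)$ tend to $0$.*

*Proof.* Part (a) follows from Lemma 3 and Cauchy–Schwarz.

For $Z\in\mathfrak A$, Lemma 3 gives
$$\|YZ\Omega\|^2=\langle Y^*YZ\Omega,Z\Omega\rangle\le n^{o(1)}\|Z\Omega\|.$$
Together with $yX\approx Xy$, this proves (b).

By (3),
$$\|(\delta X)\Omega\|^2=\langle(\bar\delta\delta X)\Omega,X\Omega\rangle\le n^{o(1)}\|X\Omega\|.$$
The same holds for $\bar\delta$, and $(\delta X)^*=\pm\bar\delta(X^*)$ for homogeneous $X$. This proves (c).

Part (d) follows from (c), (10) and (3). ∎

### 4.2. The moment equations

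We substitute for the indeterminates the even averages
$$u_k=\frac1n\sum_ix_i^*\,\mathcal L^kx_i,\qquad v_k=\frac1n\sum_ix_i\,\mathcal L^kx_i^* .$$
By (10), each element of the ring $\mathcal R=\mathbb R[u_0,v_0,u_1,v_1,\dots]$ then defines an element of $\mathfrak Z$, up to $\approx$.

We have $(\mathcal LX)^*=-\mathcal L(X^*)$. Also $\mathcal Ly\sim0$ for the averages $y=\frac1n\sum_i(\mathcal L^ax_i^*)(\mathcal L^bx_i)$. Hence $u_k^*\sim u_k$, and likewise $v_k^*\sim v_k$. So $y^*\sim y$ for all $y\in\mathcal R$.

**Lemma 6.** *For all $m\ge0$ and $y\in\mathcal R$, we have $\varphi\big(y\,(v_m+(-1)^mu_m-M_m)\big)\to0$.*

*Proof.* For $m=0$ we have $u_0+v_0=1$ exactly. Now fix $i$ and write $x=x_i$, $\omega=\omega_i$. All estimates below are uniform in $i$. Put
$$F_{k,J}=(\mathcal L^kx_J)^{(i)},\qquad\phi_k=\Phi_i(F_k),\qquad\psi_k=[Q^{(i)*},\phi_k].$$
Thus $\phi_0=\omega$.

Expand $\mathcal L^kx_J$ by the Leibniz rule. By Lemma 4(b),(c), up to $\approx$ we may drop the superscript $(i)$ and group together the factors belonging to each index. We may also replace the average over $J$ by an average over all $q$-tuples of indices. This gives
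$$D^{-1}\sum_Jx_J^*F_{k,J}\approx U_k,\qquad D^{-1}\sum_JF_{k,J}\,x_J^*\approx(-1)^kV_k^* .$$
So by (9),
$$[\omega^*,\phi_k]\approx\kappa_k:=U_k-(-1)^kV_k^*\in\mathfrak Z,\qquad\text{and}\qquad\kappa_k\sim K_k.\tag{11}$$

Since $\delta x_J=0$, we have $[Q^{(i)},\phi_k]=0$ and $[Q^{(i)},\psi_k]=\phi_{k+1}$. Hence (6), (9) and (11) give
$$\delta\phi_k=x[\omega,\phi_k]\approx0,\qquad\bar\delta\phi_k\approx\psi_k+\kappa_kx^*,\qquad\delta\psi_k=\phi_{k+1}+x[\omega,\psi_k]\approx\phi_{k+1}.$$
Also $\delta x^*=\omega$. By Lemma 5 it follows that $\mathcal L\phi_k\sim\phi_{k+1}+K_k\phi_0$. By induction on $m$,
$$\mathcal L^m\omega\sim\sum_{k=0}^mM_{m-k}\phi_k .$$
Using (11) once more, we obtain
$$\varphi\big(y\,[\omega^*,\mathcal L^m\omega]\big)=\varphi(yM_{m+1})+o(1).\tag{12}$$

On the other hand, $\bar\delta x=\omega^*$, $\delta x^*=\omega$ and $\delta x=\bar\delta x^*=0$. Therefore
$$\bar\delta(x\,\mathcal L^m\omega)=\omega^*\mathcal L^m\omega-x\,\mathcal L^{m+1}x^*,\qquad\delta(x^*\mathcal L^m\omega^*)=\omega\,\mathcal L^m\omega^*-x^*\mathcal L^{m+1}x .$$
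By Lemma 5(d), the functional $\varphi(y\,\cdot)$ tends to $0$ on both expressions. The same lemma gives
$$\varphi\big(y(\mathcal L^m\omega)\omega^*\big)=(-1)^m\varphi(y\,\omega\,\mathcal L^m\omega^*)+o(1).$$
So the left side of (12) equals
$$\varphi\big(y\,(x\,\mathcal L^{m+1}x^*+(-1)^{m+1}x^*\mathcal L^{m+1}x)\big)+o(1).$$
Averaging over $i$ finishes the proof. ∎

### 4.3. Extracting a solution

Let
$$\mathcal M=\{s\in\mathcal R:\ \liminf_n\operatorname{Re}\varphi(y^2s)\ge0\text{ for all }y\in\mathcal R\}.$$
This set is closed under addition and under multiplication by squares. It contains $1$, because $y^*\sim y$. Thus $\mathcal M$ is a *quadratic module*. It does not contain $-1$.

By Lemma 6, $\mathcal M$ contains $\pm(v_m+(-1)^mu_m-M_m)$. It contains $\frac12-\varepsilon-v_0$, because $v_0\Omega=(p/n)\Omega$.

For finitely many $s_j\in\mathcal R$ and $l\in\{0,1\}$, we also have
$$\sum_{j,k}s_js_k\,u_{j+k+l}\in\mathcal M,\qquad\sum_{j,k}s_js_k\,v_{j+k+l}\in\mathcal M.\tag{13}$$
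To see this, put $Z_i=y\sum_js_j\mathcal L^jx_i$. Since $H\ge0$, (3) and Lemma 5 give
$$0\le\langle Z_i\Omega,H^lZ_i\Omega\rangle=\varphi(Z_i^*\mathcal L^lZ_i)=\varphi\Big(y^2\sum_{j,k}s_js_k\,x_i^*\mathcal L^{j+k+l}x_i\Big)+o(1).$$
Now average over $i$. For the second inclusion, exchange $x_i$ and $x_i^*$.

We use two standard facts about a quadratic module $\mathcal M$ in a commutative $\mathbb R$-algebra $\mathcal R$ [Ma, Ch. 5].

- The set $\mathcal B=\{s:\ C\pm s\in\mathcal M\text{ for some }C>0\}$ is a subalgebra.
- If $\mathcal B=\mathcal R$ and $-1\notin\mathcal M$, then some algebra homomorphism $\mathcal R\to\mathbb R$ is nonnegative on $\mathcal M$. This is a consequence of Jacobi's representation theorem.

We check that $\mathcal B=\mathcal R$. We have $u_0,v_0\in\mathcal B$, since both lie in $\mathcal M$ and so does $1-u_0-v_0$.

Suppose $u_j,v_j\in\mathcal B$ for $j\le2r-2$. The polynomial $M_{2r}$ is $K_{2r-1}$ plus a polynomial in $K_0,\dots,K_{2r-2}$. Hence
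$$M_{2r}=s\,u_{2r-1}+s'v_{2r-1}+s''\qquad\text{with }s,s',s''\in\mathcal B.$$
By (13), $\mathcal M$ contains
$$u_{2r}-2s\,u_{2r-1}+s^2u_{2r-2}\qquad\text{and}\qquad v_{2r}-2s'v_{2r-1}+s'^2v_{2r-2}.$$
Adding these and $2(M_{2r}-u_{2r}-v_{2r})$, we get
$$2s''+s^2u_{2r-2}+s'^2v_{2r-2}-u_{2r}-v_{2r}\in\mathcal M .$$
Since $u_{2r},v_{2r}\in\mathcal M$, both lie in $\mathcal B$. Next, $u_{2r}\pm2u_{2r-1}+u_{2r-2}\in\mathcal M$ shows that $u_{2r-1}\in\mathcal B$. Likewise $v_{2r-1}\in\mathcal B$. This completes the induction.

So there is a homomorphism $\mathcal R\to\mathbb R$ that is nonnegative on $\mathcal M$. By (13) and Stieltjes' theorem, the images of $(u_k)$ and $(v_k)$ are the moment sequences of positive measures on $[0,\infty)$. They satisfy (2), and $v_0\le\frac12-\varepsilon$. This proves Proposition A. ∎

## 5. Proof of Proposition B

Let $(\nu_+,\nu_-)$ be a solution. Let $\sigma_\pm=\nu_\pm^{*q}$ be the convolution powers; their moments are $U_k$ and $V_k$. In this section $\mathrm i=\sqrt{-1}$ and $\Delta=1/d$.

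### Step 1. The analytic form of the equations

For $z\notin\mathbb R$ put
$$G(z)=\int\frac{d\nu_-(\lambda)}{z-\lambda}+\int\frac{d\nu_+(\lambda)}{z+\lambda},\qquad B(z)=1+\int\frac{d\sigma_+(\lambda)}{\lambda-z}+\int\frac{d\sigma_-(\lambda)}{\lambda+z}.$$
We claim that
$$z\,G(z)\,B(z)=1.\tag{14}$$

Let $\mu_k$ be the moments of the probability measure $\mu=\nu_++\nu_-$. For odd $k$, (2) gives $\mu_{k+1}\le\sum_j(U_j+V_j)\mu_{k-j}$. This is at most the $k$-th moment of $\mu^{*d}$.

Let $y(t)=\sum_{r\le m}\mu_{2r}t^{2r}/(2r)!$. For $s\ge0$ and $k\ge1$ we have $\frac{s^k}{k!}\le\frac{s^{k-1}}{(k-1)!}+\frac{s^{k+1}}{(k+1)!}$. Hence, for $t\ge0$,
$$y'(t)\le\Big(\sum_{k\le2m}\mu_kt^k/k!\Big)^d\le(3y(t))^d.$$
So $y\le2$ on $[0,6^{-d}]$, uniformly in $m$. Thus $\mu$ has an exponential moment.

It follows that the bounded functions
$$\gamma(t)=\int e^{\mathrm it\lambda}d\nu_-+\int e^{-\mathrm it\lambda}d\nu_+,\qquad\kappa(t)=\int e^{\mathrm it\lambda}d\sigma_+-\int e^{-\mathrm it\lambda}d\sigma_-$$
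on $\mathbb R$ extend holomorphically to a strip. By (2), the identity
$$\gamma(t)=1+\mathrm i\int_0^t\kappa(s)\gamma(t-s)\,ds$$
holds for Taylor series at $0$, and therefore for all real $t$. Its Laplace transform is (14) for $\operatorname{Im}z<0$. Complex conjugation gives the other half-plane.

Equation (14) is invariant under exchanging $\nu_+$ with $\nu_-$ and $z$ with $-z$.

### Step 2. An inequality between $\nu$ and $\sigma$

For $x>0$ let $\Lambda_\pm(x)=\int_{[x,\infty)}d\sigma_\pm(\lambda)/\lambda$. We claim that
$$\nu_\mp([0,x])\,\big(\Lambda_\pm(x)+\tfrac14\Lambda_\mp(x)\big)\le1.\tag{15}$$
By symmetry it suffices to treat the upper signs. By (14),
$$\frac1{G(z)}=z+\text{const}+\int\frac{d\pi(t)}{t-z},$$
where $\pi$ is the sum of $\lambda\,d\sigma_+(\lambda)$ and the reflection of $\lambda\,d\sigma_-(\lambda)$.

Put $m=\nu_-([0,x])$, $G_1(z)=\int_{[0,x]}\frac{d\nu_-(\lambda)}{z-\lambda}$ and $G_2=G-G_1$. We may assume $m>0$. If $m<1$, the function
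$$G_1-G_1^2/G=(1/G_1+1/G_2)^{-1}$$
maps the upper half-plane to the lower one and is asymptotic to $m(1-m)/z$ at $\mathrm i\infty$. So it is the Cauchy transform of a positive measure of mass $m(1-m)$. This conclusion also holds for $m=1$, when $G_1-G_1^2/G=0$.

Outside $[0,x]$, the function $G_1$ is real analytic on $\mathbb R$, so by Stieltjes inversion this measure equals $G_1(t)^2d\pi(t)$ there. We have $G_1(t)\ge m/t$ for $t>x$, and $|G_1(t)|\ge m/(2|t|)$ for $t\le-x$. Therefore
$$m^2\Big(\int_{(x,\infty)}\frac{d\sigma_+}\lambda+\tfrac14\Lambda_-(x)\Big)\le m.$$
This is (15) unless $\sigma_+$ has an atom at $x$. In that case $G(x+\mathrm iy)\to0$ as $y\downarrow0$, so $\nu_-$ has no atom at $x$. Then we apply the inequality at points $x'\uparrow x$.

### Step 3. Bounds near zero

Let $\zeta_\pm=\nu_\pm(\{0\})$. As $z\to0$ along $\mathrm i\mathbb R$, we have $zG(z)\to\zeta_++\zeta_-$ and $zB(z)\to\zeta_-^q-\zeta_+^q$. If $\zeta_++\zeta_->0$, then $B$ stays bounded by (14). So in all cases $\zeta_+=\zeta_-$.

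We claim that for all $x>0$,
$$\nu_\pm((0,x])\le Cx^\Delta,\qquad\sigma_\pm((0,x])\le Cx^{1-\Delta}.\tag{16}$$
Let $m=\nu_\pm((0,x])$, and let $y$ be a median of $\nu_\pm$ restricted to $(0,x]$. Then $\nu_\pm([0,y])\ge m/2$ and $\Lambda_\pm(y)\ge(m/2)^q/(qx)$. So (15) gives $(m/2)^d\le4qx$, which is the first bound.

If $\zeta_\pm=0$, the second bound follows from $\sigma_\pm((0,x])\le m^q$. If $\zeta_\pm>0$, then $\Lambda_\pm$ is bounded by (15). Hence $\sigma_\pm((0,x])\le\min(1,Cx)$, and the second bound again follows.

### Step 4. An energy identity

For $\tau\ge0$ put
$$F_\pm(\tau)=\int e^{-\lambda\tau}d\nu_\pm(\lambda),\qquad\chi=F_+-F_-,\qquad W=\sum_{j=0}^{q-1}F_+^jF_-^{q-1-j}.$$
Then $W\chi=F_+^q-F_-^q$. The Laplace transforms of $\chi$ and $W\chi$ are
$$A(z)=\int\frac{d(\nu_+-\nu_-)(\lambda)}{z+\lambda},\qquad S(z)=\int\frac{d(\sigma_+-\sigma_-)(\lambda)}{z+\lambda}.$$
The atoms at $0$ cancel in $\chi$, $A$, $S$ and $B$. From now on, integrals against $\sigma_\pm$ are over $(0,\infty)$.

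We have $G(z)+G(-z)=A(z)+A(-z)$ and $B(-z)-B(z)=S(z)-S(-z)$. With $R(z)=B(z)B(-z)$, equation (14) therefore gives
$$zR(z)\big(A(z)+A(-z)\big)-S(z)+S(-z)=0.\tag{17}$$

We regularize this at $z=0$. For $0<\eta\le1$ and $z\in\mathrm i\mathbb R\setminus\{0\}$, put
$$\Theta_\eta(z)=zR(z)\big(A(\eta+z)+A(\eta-z)\big)-S(\eta+z)+S(\eta-z),$$
$$I(\eta)=\frac1{2\pi\mathrm i}\int_{-\mathrm i\infty}^{\mathrm i\infty}A(\eta+z)\,\Theta_\eta(z)\,dz .$$

*An upper bound for $I(\eta)$.* For $\operatorname{Re}z\ge0$, (16) gives
$$|A(z)|+|zA'(z)|\le C|z|^{\Delta-1},\qquad|S(z)|+|zS'(z)|\le C|z|^{-\Delta}.$$
Both left sides are also at most $C/|z|$. On $\mathrm i\mathbb R$ we have $|R(z)|\le C(1+|z|^{-2\Delta})$. Using these bounds directly for $|z|\le\eta$, and after subtracting (17) for $|z|\ge\eta$, we obtain
$$|\Theta_\eta(z)|\le C\begin{cases}\eta^{-\Delta}&\text{if } |z|\le\eta,\\ \eta|z|^{-1-\Delta}&\text{if } \eta\le|z|\le1,\\ \eta/|z|&\text{if } |z|\ge1.\end{cases}$$
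Hence
$$|I(\eta)|\le C\eta+C\eta^{1-\Delta}\int_0^\infty|\chi(\tau)|e^{-\eta\tau}d\tau .$$
The last integral is $O(\eta^{\Delta-1})$ by (16). If $\chi\in L^d(0,\infty)$, it is $o(\eta^{\Delta-1})$, by Hölder's inequality applied to the tail of $\chi$. Thus
$$I(\eta)\text{ is bounded, and }I(\eta)\to0\text{ as }\eta\to0\text{ if }\chi\in L^d.\tag{18}$$

*Evaluation of $I(\eta)$.* We integrate term by term, taking principal values at infinity. Put $\chi_\eta(\tau)=\chi(\tau)e^{-\eta\tau}$ and $\Psi(z)=zA(\eta+z)^2$.

The term $zR(z)A(\eta+z)A(\eta-z)$ is odd, so it contributes $0$. The term $A(\eta+z)S(\eta+z)$ contributes $0$, as we see by closing the contour to the right. By Plancherel's theorem, the term $A(\eta+z)S(\eta-z)$ contributes
$$\mathcal E(\eta)=\int_0^\infty W\chi_\eta^2\,d\tau .$$

The remaining term is $R\Psi$. The function $\Psi$ is holomorphic for $\operatorname{Re}z>-\eta$ and nonnegative on $(0,\infty)$. It equals $\chi(0)^2/z+O(|z|^{-2})$ at infinity in the right half-plane. With $\ell_\pm(z)=\int d\sigma_\pm(\lambda)/(z+\lambda)$, we have
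$$R(z)=1+(\ell_++\ell_-+\ell_+\ell_-)(z)+\sum_\pm\ell_\pm(-z)\big(1+\ell_\pm(z)\big)+\ell_+(-z)\ell_-(-z).$$
Interchange the integrals, which is justified by (16), and close the contour to the right. The four summands contribute, respectively,
$$\tfrac12\chi(0)^2,\qquad0,\qquad\sum_\pm\int\Psi\,(1+\ell_\pm)\,d\sigma_\pm\ge0,\qquad-T,$$
where
$$T=\iint\frac{\Psi(\lambda')-\Psi(\lambda)}{\lambda'-\lambda}\,d\sigma_+(\lambda)\,d\sigma_-(\lambda').$$
On the diagonal the quotient means $\Psi'(\lambda)$. Therefore
$$I(\eta)\ge\mathcal E(\eta)-T.\tag{19}$$

### Step 5. We have $T\le\frac89\mathcal E(\eta)$

We first show that for $0<\lambda\le\lambda'$,
$$\frac{\Psi(\lambda')-\Psi(\lambda)}{\lambda'-\lambda}\le\frac2{3\lambda'}\int_0^\infty\chi_\eta^2\,e^{-\lambda\tau}d\tau.\tag{20}$$
By continuity we may assume $t=\lambda'/\lambda>1$. Work in the real space $L^2(\lambda e^{-\lambda\tau}d\tau)$, and let $\xi(\tau)=e^{-(\lambda'-\lambda)\tau}$. Then $\|1\|=1$, $\langle1,\xi\rangle=1/t$ and $\|\xi\|^2=1/(2t-1)$. Also
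$$\lambda\big(\Psi(\lambda')-\Psi(\lambda)\big)=t\langle\chi_\eta,\xi\rangle^2-\langle\chi_\eta,1\rangle^2 .$$
On the span of $1$ and $\xi$, this quadratic form has trace $-\frac{t-1}{2t-1}$ and determinant $-\frac{(t-1)^2}{t(2t-1)}$. Its positive eigenvalue is therefore $c\,\frac{t-1}t$, where $(2-\frac1t)c^2+c=1$. Hence $c^2+c\le1$, so $c<\frac23$. This proves (20).

Splitting $T$ according to which of $\lambda,\lambda'$ is smaller, we get
$$T\le\frac23\int_0^\infty\chi_\eta(\tau)^2\sum_\pm\int e^{-\lambda\tau}\Lambda_\mp(\lambda)\,d\sigma_\pm(\lambda)\,d\tau .$$

Let $\lambda(s)$, for $0<s<u_0$, be the quantile function of $\nu_+$. It pushes Lebesgue measure forward to $\nu_+$, and $\nu_+([0,\lambda(s)])\ge s$. Put $k(s)=e^{-\tau\lambda(s)}$ and $\bar k(s)=\int_0^sk\le s$. By (15), $\Lambda_-(\lambda)\le1/\nu_+([0,\lambda])$. Since $\sigma_+=\nu_+^{*q}$,
$$\begin{aligned}\int e^{-\lambda\tau}\Lambda_-\,d\sigma_+&\le\int\frac{k(s_1)\cdots k(s_q)}{\max_js_j}\,ds_1\cdots ds_q=q\int_0^{u_0}\frac{k\,\bar k^{\,q-1}}s\,ds\\&\le q\int_0^{u_0}k\,\bar k^{\,q-2}ds=\frac q{q-1}F_+(\tau)^{q-1}.\end{aligned}$$
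The same bound holds with the signs exchanged. Since $F_+^{q-1}+F_-^{q-1}\le W$ and $q\ge4$, we conclude that $T\le\frac23\cdot\frac43\,\mathcal E(\eta)$.

### Step 6. Conclusion

By (19) and Step 5, $\mathcal E(\eta)\le9I(\eta)$. By the first part of (18) and monotone convergence, $\int W\chi^2<\infty$. Since $|\chi|^d\le W\chi^2$, this gives $\chi\in L^d$. The second part of (18) now gives $\int W\chi^2=0$. Hence $\chi=0$, that is, $\nu_+=\nu_-$. ∎

This completes the proof of Theorem 1.

## 6. Proof of Theorem 2

Put $k=n-d$ and $p=\lfloor k/2\rfloor$. The case $k\le1$ is trivial, so assume $p\ge1$. The hypothesis gives $p<d$ and $n\ge2p^2+3p$. Hence
$$\binom{n-p-1}p\Big/\binom np\ge1-\frac{p(p+1)}{n-p+1}>\frac12.\tag{21}$$

Let $\mathcal U\subset E_d$ be the open set on which all the ranks $r_j$ are maximal. For $f\in\mathcal U$, let $\mathcal K_j=\operatorname{Ann}(f)_j$. Then
$$\mathcal K_p\cdot\mathcal K_{k-p}=0.\tag{22}$$
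This follows from the standard argument for a matrix of maximal rank in a linear space of matrices. For every $g\in E_d$ we have $g\mathcal K_p\subset fE_p$, since otherwise $f+tg$ would have larger rank for small $t\ne0$. So $g\mathcal K_p\mathcal K_{k-p}=0$ for all $g$. The pairing $E_d\times E_k\to E_n$ is perfect, which gives (22).

**Case $k=2p+1$.** Suppose $0\ne y\in\mathcal K_p$. By (22), $r_{p+1}\ge\dim yE_{p+1}$. Counting multiples of the leading monomial of $y$, and using (21) and $n-p\ge2(p+1)$, we get
$$r_{p+1}\ge\binom{n-p}{p+1}=\frac{n-p}{p+1}\binom{n-p-1}p>\binom np\ge r_p .$$
This contradicts the duality $r_{p+1}=r_p$. So $\mathcal K_p=0$, and hence $\mathcal K_j=0$ for all $j\le p$. Now (1) and $h_j=h_{n-j}$ give the result.

**Case $k=2p$.** Put $s=1$ if $p$ is even and $s=2$ if $p$ is odd. We claim that $\dim\mathcal K_p<s$.

Suppose not. Consider the tuples $(f,y_1,\dots,y_s)$ with $f\in\mathcal U$ and linearly independent $y_j\in\mathcal K_p$. They form an irreducible variety $Z$ with $\dim Z\ge\dim E_d$. Let $Y$ be the closure of its image in $E_p^{\,s}$. Fix a point $(y_j)$ of this image, and put $r=\dim\sum_jy_jE_p$.

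The fibre of $Z$ over this point lies in the linear space $\{f:fy_j=0\text{ for all }j\}$, which has codimension $r$ in $E_d$. Hence $\dim Y\ge r$.

By (22), the equation $y_1y_s=0$ holds on $Y$. Its differential at our point has rank $r$; for $s=1$ this uses that $p$ is even. Hence $\dim Y\le s\binom np-r$, and so $2r\le s\binom np$.

On the other hand, the span of the $y_j$ has $s$ distinct leading monomials. Counting their multiples gives $r\ge s\binom{n-p-1}p$. This contradicts (21), and the claim follows.

In particular $\mathcal K_j=0$ for $j<p$, because a nonzero form of lower degree has at least two independent multiples in degree $p$. Since $p<d$, we have $h_p=\dim\mathcal K_p$ and $b_p=\binom np$.

If $p$ is even, then $h_p=0$. If $p$ is odd, then $r_p$ is even by [LN, Prop. 2.2], so $h_p\in\{0,1\}$ has the parity of $b_p$. In both cases $h_p=a_{p+d}-b_{p+d}$. Now (1) and $h_j=h_{n-j}$ give $\operatorname{HF}(i)=a_i$ for all $i$. ∎
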